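# Virasoro symmetry and the Painlevé test for Davey–Stewartson systems with space- and time-dependent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Virasoro-invariant members of a class of Davey–Stewartson (DS) systems whose 24 coefficients are arbitrary functions of $t,x,y$. Up to point transformations they form two families. One is scale invariant and depends on arbitrary functions. The other occurs only for hyperbolic dispersion and carries a different realization of the Virasoro algebra. Virasoro symmetry therefore does not force constant coefficients, but we prove that the full Kac–Moody–Virasoro (KMV) algebra does.

We also carry out the Painlevé test for the whole class. A system passes it if and only if it is equivalent to DS I, DS II or DS III. This is strictly stronger than KMV symmetry, even when the coefficients depend only on time.

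## 1 Introduction

The Davey–Stewartson system [1]

$$i\psi_t+\psi_{xx}+\epsilon_1\psi_{yy}=\epsilon_2|\psi|^2\psi+\psi w,\qquad w_{xx}+\delta_1w_{yy}=\delta_2(|\psi|^2)_{yy},\tag{1.1}$$

with $\epsilon_j=\pm1$, has a KMV algebra of point symmetries when $\delta_1=-\epsilon_1$ [2, 3]. Güngör and Özemir [4] extended this to

$$i\psi_t+p_1\psi_{xx}+p_2\psi_{yy}=q_1|\psi|^2\psi+q_2\psi w,\qquad w_{xx}+r_1w_{yy}=r_2(|\psi|^2)_{yy},\tag{1.2}$$

with six non-vanishing coefficients depending on $t$. They showed that (1.2) is Virasoro invariant exactly when

$$p_2=-p_1r_1\quad\text{and}\quad \frac{p_1p_2}{q_1^2},\ \ \frac{q_2r_2}{q_1r_1},\ \ \frac{\dot r_1}{q_1r_1}\ \text{ are constant},\tag{1.3}$$

and that it can then be transformed to constant coefficients.

A similar theorem holds for a generalized Kadomtsev–Petviashvili equation [5]. KMV symmetry is not necessary for integrability in general [6], and Güngör [7] asked what must be added to it to ensure integrability. Later work treats a DS system in three space dimensions [8] and local Schrödinger equations with potentials [9]. We know of no classification of DS systems with general space-dependent coefficients, by symmetries or by the Painlevé test.

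Here we study the class

$$\begin{aligned}&i\psi_t+g^{ab}\psi_{ab}+(\beta^a+iv^a)\psi_a+(\omega+i\gamma)\psi=q_1|\psi|^2\psi+q_2\psi w,\\&\mathcal H_0w=\mathcal K_0|\psi|^2+f_0 .\end{aligned}\tag{1.4}$$

Indices run over the space variables $(x^1,x^2)=(x,y)$, and $\mathcal H_0,\mathcal K_0$ are general linear second-order operators in these variables. All 24 coefficients are real smooth functions of $t,x,y$. We make one assumption.

**(N)** $q_2\ne0$, the quadratic form $g$ and the principal symbol of $\mathcal H_0$ are non-degenerate, and the principal symbols of $\mathcal H_0$ and $\mathcal K_0$ have no common linear factor over $\mathbb C$.

Every system (1.2) satisfies (N). We obtain three results.

1. The Virasoro-invariant systems (1.4) form two explicit families, whose full symmetry algebras we determine (Theorem 3.1).
2. The symmetry algebra contains the KMV algebra of (1.1), even as an abstract subalgebra, only if the system is equivalent to one with constant coefficients (Theorem 3.2).
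3. For analytic coefficients, the system passes the Painlevé test if and only if it is equivalent to DS I, II or III (Theorem 4.1).

The last result answers the question of [7] for this class, with integrability understood as passing the Painlevé test. It also shows that (1.3), regarded in [4] as an integrability criterion, needs one further condition.

Classifying through the algebra of time components of symmetries is an idea used in [9, 10]. For the integrability and Painlevé analysis of constant coefficient DS systems see [11, 12], and for the Painlevé analysis of variable coefficient Schrödinger equations in one space dimension see [13].

All statements are local. A property is said to hold if it holds on some non-empty open set of $(t,x,y)$. When we say that the symmetry algebra contains a copy of a Lie algebra, we require that no non-zero element of the copy vanish on an open set. This is automatic for analytic vector fields.

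Section 2 introduces a canonical form. Section 3 classifies the symmetries, Section 4 contains the Painlevé analysis, and Section 5 concludes.

## 2 Equivalence transformations

Put $\rho=|\psi|^2$ and replace $w$ by $U=q_1\rho+q_2w-\omega$. Then (1.4) becomes

$$(i\mathcal E+\mathcal G+i\gamma)\psi=U\psi,\qquad \mathcal HU=\mathcal K\rho+f,\tag{2.1}$$

where

$$\mathcal E=\partial_t+v,\qquad \mathcal G=g^{ab}\partial_a\partial_b+\beta,\qquad v=v^a\partial_a,\qquad \beta=\beta^a\partial_a,$$

$$\mathcal H=\mathcal H_0\circ q_2^{-1},\qquad \mathcal K=\mathcal K_0+\mathcal H\circ q_1,\qquad f=f_0-\mathcal H\omega .$$

Let $h,k$ be the principal symbols of $\mathcal H,\mathcal K$. By (N), $h$ is non-degenerate and the resultant $\operatorname{Res}(h,k)$ is non-zero. We write $\nabla\theta=g^{ab}\theta_a\partial_b$. The metric $g_{ab}$ inverse to $g^{ab}$ defines a scalar product $\langle\cdot,\cdot\rangle$ and associates a one-form $\zeta^\flat$ with each spatial vector field $\zeta$.

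The form (2.1) is preserved when the second equation is multiplied by a non-vanishing function, and under

$$\tilde t=T(t),\qquad \tilde x^a=\tilde x^a(t,x,y),\qquad \psi=e^{\sigma+i\vartheta}\tilde\psi,\qquad U=\dot T\tilde U+U_* .\tag{2.2}$$

Here $\sigma,\vartheta$ are arbitrary real functions of $t,x,y$, and $U_*$ absorbs the real zeroth-order term that arises in the first equation. Systems related in this way are called *equivalent*. A pure phase change $\psi=e^{i\vartheta}\tilde\psi$ leaves $\mathcal G,\mathcal H,\mathcal K$ fixed and gives

$$\tilde v=v+2\nabla\vartheta,\qquad \tilde\gamma=\gamma+\mathcal G\vartheta,\qquad \tilde f=f+\mathcal H\big(\mathcal E\vartheta+g(d\vartheta,d\vartheta)\big).\tag{2.3}$$

### 2.1 Transformation to canonical form

The ratios $\det h/\det g$ and $\operatorname{Res}(h,k)/(\det g)^2$ are scalars under changes of the space variables. Multiplying the second equation rescales $h$ and $k$ together, while $\sigma$ rescales only $k$. We can therefore arrange

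$$|\det h|=|\det g|,\qquad |\operatorname{Res}(h,k)|=(\det g)^2 .\tag{2.4}$$

## 3 Lie point symmetries

### 3.1 The determining equations

Assume (2.4). Put $P=i\mathcal E+\mathcal G+i\gamma$, $F_1=P\psi-U\psi$ and $F_2=\mathcal HU-\mathcal K\rho-f$. Consider a vector field

$$V=\tau\partial_t+\xi^a\partial_a+\phi\,\partial_\psi+\bar\phi\,\partial_{\bar\psi}+\eta\,\partial_U$$

whose coefficients depend on all six variables. The equations are affine in the second derivatives and can be solved for three of them. Lie's criterion therefore gives

$$\operatorname{pr}V(F_1)=\lambda_1F_1+\lambda_2\bar F_1+\lambda_3F_2,$$

with multipliers of differential order at most one. Let $D_a$ be the total derivatives, and put $Q_u=\phi_u-\xi^a_u\psi_a$ for $u=\psi,\bar\psi,U$. We compare coefficients.

1. The terms $\psi_{ta}$ give $D_a\tau=0$, so $\tau=\tau(t)$.
2. The terms $U_{ab}$ and $\bar\psi_{ab}$ give $Q_Ug=\lambda_3h$ and $(\lambda_2-Q_{\bar\psi})g=\lambda_3\psi k$. Since $h$ and $k$ are not both multiples of $g$, we get $\lambda_3=Q_U=0$ and $\lambda_2=Q_{\bar\psi}$.
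3. The terms $\psi_{ab}$ show that $V(g^{ab})-g^{ac}D_c\xi^b-g^{bc}D_c\xi^a$ is a multiple of $g^{ab}$. Hence, for every covector $\pi$, the product of the linear forms $g(\pi,\cdot)$ and $\xi_u$ is a multiple of $g$. A non-null $\pi$ gives $\xi_u=0$.
4. The terms $\bar\psi_t$, $\psi_t$ and $\psi_a\psi_b$ give $\phi_{\bar\psi}=0$, $\lambda_1=\phi_\psi-\dot\tau$ and $\phi_{\psi\psi}=0$. Thus $\phi=\phi_1\psi+\phi_0$, where $\phi_0,\phi_1$ depend on $t,x,y$.
5. The terms without derivatives give $\eta=-\dot\tau U+(P\phi_0-U\phi_0)/\psi+\eta_0(t,x,y)$. Since $\eta$ is real, $\phi_0=0$.

With $Z=\tau\partial_t+\xi$ and $\phi_1=\sigma+i\theta$, what remains is the operator identity

$$[Z,P]+[P,\phi_1]+\dot\tau P=\eta_0 .\tag{3.1}$$

Next, $\operatorname{pr}V(F_2)$ contains no $t$-derivatives of the unknowns, so it equals $\lambda(t,x,y)F_2$. This means

$$[Z,\mathcal H]=(\lambda+\dot\tau)\mathcal H,\qquad [Z,\mathcal K]+2\mathcal K\circ\sigma=\lambda\mathcal K,\qquad Zf-\lambda f=\mathcal H\eta_0 .$$

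The Lie derivative along $Z$ thus multiplies $g$, $h$, $k$ by $-\dot\tau$, $\lambda+\dot\tau$, $\lambda-2\sigma$. By (2.4) these three factors coincide, so $\lambda=-2\dot\tau$ and $\sigma=-\dot\tau/2$. Separating the real and imaginary parts of (3.1), we conclude that the symmetries are the fields

$$V=Z+\big(-\tfrac12\dot\tau+i\theta\big)\psi\partial_\psi+\big(-\tfrac12\dot\tau-i\theta\big)\bar\psi\partial_{\bar\psi}-(\dot\tau U+\mathcal E\theta)\partial_U$$

that satisfy

$$[Z,\mathcal A]=-\dot\tau\mathcal A\qquad(\mathcal A=\mathcal G,\mathcal H,\mathcal K),\tag{3.2a}$$

$$[Z,\mathcal E]+\dot\tau\mathcal E+2\nabla\theta=0,\tag{3.2b}$$

$$Z\gamma+\dot\tau\gamma+\mathcal G\theta=\tfrac12\ddot\tau,\tag{3.2c}$$

$$Zf+2\dot\tau f+\mathcal H\mathcal E\theta=0.\tag{3.2d}$$

These equations are sufficient even without (2.4). We denote $V$ by the triple $(\tau,\xi,\theta)$. The symmetries with $Z=0$ are

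$$W(m)=(0,0,m(t)),\qquad \dot m\,\mathcal H1=0 .$$

**Lemma 3.1.** *Fix $t$, and let $\zeta$ be a spatial vector field with $[\zeta,\mathcal A]=-c\mathcal A$ for $\mathcal A=\mathcal G,\mathcal H,\mathcal K$ and a constant $c$. If $\zeta$ vanishes at a point, its linear part there is $\frac c2I$. The fields with $c=0$ form an algebra of dimension at most two, whose non-zero elements vanish nowhere.*

*Proof.* The linear part minus $\frac c2I$ annihilates $h$ and $k$ at that point. In a complex basis of null directions of $h$ it is $\operatorname{diag}(\epsilon,-\epsilon)$. Since $k$ is not a multiple of $h$, we have $\epsilon=0$. For $c=0$, $\zeta$ is a Killing field of $g$, and so is determined by its value and first derivatives at one point. ∎

### 3.2 Reduction to time-independent coefficients

We now assume the following.

**(V)** There are four symmetries whose components $\tau$ have a non-zero Wronskian.

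Let the Wronskian be non-zero at $t=0$. Linear combinations give symmetries whose $\tau$ vanish there to orders exactly $0,1,2,3$. The commutator of those of orders $2$ and $n\ge3$ has order $n+1$. Hence any finite number of the values $\tau(0),\dot\tau(0),\ddot\tau(0),\dots$ can be prescribed.

Choose a symmetry with $\tau(0)\neq0$ that is a commutator of two symmetries. Change the independent variables so that its $Z$ is $\partial_t$, restore (2.4), and remove its $\theta$ by a phase change. By (3.2), all coefficients are now independent of $t$.

Consider the symmetries defined for small $|t|$ over a small disc $\Omega$, and let $\mathfrak h$ be the set of their values $\xi|_{t=0}$. Subtracting a multiple of $\partial_t$ makes $\tau(0)=0$, so $\mathfrak h$ is a Lie algebra. Shifts in $t$ map symmetries to symmetries, so $\xi(t)\in\mathfrak h$ for all $t$.

By (3.2a) there is a linear form $c\neq0$ on $\mathfrak h$ with

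$$[\zeta,\mathcal A]=-c(\zeta)\mathcal A,\qquad c(\xi(t))=\dot\tau(t).$$

Its kernel $\mathfrak k$ has dimension at most two by Lemma 3.1. We take $\Omega$ so small that $\mathfrak h$ does not grow when $\Omega$ is shrunk further.

Put $A=v^\flat$ and $B=dA$, and let $\mathcal L$ denote the Lie derivative. Equation (3.2b) and its compatibility condition read

$$2\,d\theta=\dot\xi^\flat-\mathcal L_\xi A,\qquad d\dot\xi^\flat=\mathcal L_\xi B .\tag{3.3}$$

By (2.3), a time-independent phase change adds an arbitrary exact form to $A$.

There are two cases. In case (a), some $H\in\mathfrak h$ has $c(H)=1$ and $dH^\flat=0$. In case (b) there is no such element.

If $\dim\mathfrak k=2$, we are in case (a). Indeed, $\mathfrak k$ is then transitive, so the curvature of $g$ is constant, and it vanishes because there is a homothety with $c\ne0$. By transitivity some $H$ with $c(H)=1$ vanishes at a point of $\Omega$. By Lemma 3.1 this $H$ is a dilation about that point, which we take as the origin.

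Once a field $H$ has been fixed, a function $F$ has *weight* $n$ if $HF=nF$. An operator $\mathcal A$ has weight $n$ if $[H,\mathcal A]=n\mathcal A$. Non-zero functions of different weights are linearly independent.

### 3.3 Case (a): the conical family

The covariant derivative of $H$ is $\frac12I$, so the curvature tensor annihilates $H$. In two dimensions this makes the metric flat. In suitable flat coordinates

$$H=\tfrac12x^a\partial_a,\qquad \mathcal G=g^{ab}\partial_a\partial_b+\beta,\qquad g^{ab}\text{ constant}.$$

Put $r=\langle x,x\rangle$, which has weight $1$.

Since $[H,\mathfrak k]\subset\mathfrak k$, the algebra $\mathfrak k$ is spanned by translations and possibly by the Euclidean or Lorentzian rotation $J$ about the origin. If $\dim\mathfrak k=2$, then $J$ is excluded by Lemma 3.1. So either $\mathfrak k$ is a space $\mathfrak a$ of translations, or $\mathfrak k=\mathbb RJ$, in which case we put $\mathfrak a=0$.

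Suppose that $\mathfrak k=\mathbb RJ$, so that $\xi=\dot\tau H+j(t)J$. Then (3.3) gives

$$\frac{dj}{dt}\,dJ^\flat=\dot\tau\,\mathcal L_HB+j\,\mathcal L_JB .$$

Hence $\mathcal L_HB=b_1\,dJ^\flat$ and $\mathcal L_JB=b_2\,dJ^\flat$ with constants $b_1,b_2$. From $[H,J]=0$, $\mathcal L_HdJ^\flat=dJ^\flat$ and $\mathcal L_JdJ^\flat=0$ we get $b_2=0$. Thus $j=b_1\tau+\text{const}$, and every commutator has $j=b_1\tau$.

As $\partial_t$ is a commutator, $b_1=0$. So $j$ is constant and $\mathcal L_HB=0$. Commutators have $j=0$, and they still realize arbitrary values of $\tau(0),\dot\tau(0),\dots$.

In either situation we may therefore work with the symmetries of the form

$$\xi=\dot\tau H+\kappa(t),\qquad \kappa(t)\in\mathfrak a .$$

For them $\dot\xi^\flat$ is closed, so $B$ is invariant under $H$ and $\mathfrak a$. We can choose $A$ invariant as well:

- If $\mathfrak a=0$, straighten $H$ near a point where it is non-zero, and take $A$ independent of the coordinate along $H$.
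- If $\mathfrak a=\mathbb R\partial_x$, then $B=b\,y^{-2}dx\wedge dy$ with $b$ constant, and we take $A=b\,dx/y$.
- If $\dim\mathfrak a=2$, then $B=0$, and we take $A=0$.

Now $v,\beta,\mathcal H,\mathcal K$ have weight $-1$ and commute with $\mathfrak a$, and (3.3) gives

$$\theta=\tfrac18\ddot\tau\,r+\tfrac12\langle\dot\kappa,x\rangle+m(t).$$

Equation (3.2c) becomes

$$\dot\tau(H+1)\gamma+\kappa\gamma+\tfrac18\ddot\tau\,\beta r+\tfrac12\langle\dot\kappa,\beta\rangle=0,$$

where vector fields act on functions as derivations. Take a symmetry with $\xi(0)=H$. It shows that $(H+1)\gamma$ is a sum of terms of weights $0$ and $-\frac12$. Hence $\gamma$ is a sum of terms of weights $0,-\frac12,-1$.

Translations lower the weight by $\frac12$. The weight-zero part of the equation is therefore $\dot\tau\gamma_0+\frac18\ddot\tau\beta r=0$, where $\gamma_0$ is the weight-zero term of $\gamma$. This forces $\beta r=0$. Applying $K\in\mathfrak a$ gives $\langle K,\beta\rangle=0$. What is left says that $\gamma$ has weight $-1$ and is $\mathfrak a$-invariant.

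In the same way, (3.2d) shows that $f$ is a sum of terms $f_n$ of weights $n=0,-\frac12,\dots,-2$. That equation then splits into

$$\begin{aligned}
&2\dot\tau f_0+\tfrac18\dddot\tau\,\mathcal Hr=0,\\
&\tfrac32\dot\tau f_{-1/2}+\kappa f_0+\tfrac12\mathcal H\langle\ddot\kappa,x\rangle=0,\\
&\dot\tau f_{-1}+\kappa f_{-1/2}+\mathcal H\big(\dot m+\tfrac18\ddot\tau\,vr\big)=0,\\
&\tfrac12\dot\tau f_{-3/2}+\kappa f_{-1}+\tfrac12\mathcal H\langle\dot\kappa,v\rangle=0,\\
&\kappa f_{-3/2}=0,\qquad \kappa f_{-2}=0 .
\end{aligned}$$

The first line gives $f_0=\mathcal Hr=0$. Applying $K\in\mathfrak a$ gives $\mathcal H\langle K,x\rangle=0$, so the second line gives $f_{-1/2}=0$. The third line gives $f_{-1}=\mu_0\mathcal H1$ and $\mathcal H(vr+8\mu)=0$ for some constants $\mu_0,\mu$. Applying $K$ again gives $Kf_{-1}=\mathcal H\langle K,v\rangle=0$, so $f_{-3/2}=0$.

Finally, the phase change $\vartheta=-\mu_0t$ removes $f_{-1}$. We arrive at the following form.

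**Type C.** The coefficients do not depend on $t$, and $g^{ab}$ is constant. With respect to $H=\frac12x^a\partial_a$, the objects $v,\beta,\gamma,\mathcal H,\mathcal K$ have weight $-1$ and $f$ has weight $-2$. For some constant $\mu$,

$$\beta r=0,\qquad \mathcal Hr=0,\qquad \mathcal H(vr+8\mu)=0 .\tag{3.4}$$

Conversely, the same formulas show that every system of type C admits

$$X(\tau)=\big(\tau,\ \dot\tau H,\ \tfrac18\ddot\tau\,r+\mu\dot\tau\big)\tag{3.5}$$

for every $\tau(t)$. The identities obtained for $K\in\mathfrak a$ also show that

$$Y(\kappa)=\big(0,\ \kappa,\ \tfrac12\langle\dot\kappa,x\rangle\big)\tag{3.6}$$

is a symmetry for every function $\kappa(t)$ with values in $\mathfrak a$.

If $\dim\mathfrak a=2$, all coefficients are constant. Their weights then force the lower-order ones to vanish, and the system is

$$i\psi_t+g^{ab}\psi_{ab}=U\psi,\qquad h^{ab}U_{ab}=k^{ab}\rho_{ab},\qquad g_{ab}h^{ab}=0,\tag{3.7}$$

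with constant $g,h,k$.

### 3.4 Case (b): the exceptional family

Suppose some symmetry had $\xi(0)=0$ and $\ddot\tau(0)\neq0$. By (3.3), the field $\dot\xi(0)/\ddot\tau(0)$ would put us in case (a). Hence $\ddot\tau(0)$ is a linear function of $\xi(0)$, and by shift invariance the same relation holds at every $t$.

This linear function is independent of $c$, and $\dim\mathfrak h\le2$ in case (b). So $\mathfrak h$ has a basis $H,K$ such that every symmetry has

$$\xi=\dot\tau H+\ddot\tau K .$$

Commuting two symmetries with $\tau=t+O(t^3)$ and $\tau=\frac12t^2+O(t^3)$ gives $[H,K]=K$. Equation (3.3) splits into

$$dK^\flat=0,\qquad \mathcal L_KB=dH^\flat,\qquad \mathcal L_HB=0 .\tag{3.8}$$

The Killing field $K$ is therefore parallel, and the metric is flat. Moreover $\langle K,K\rangle$ is constant and has weight $3$, so $K$ is null. In suitable flat coordinates

$$\mathcal G=\partial_x\partial_y+\beta,\qquad K=\partial_x,\qquad H=-x\partial_x+2y\partial_y .$$

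We work where $y\ne0$. Here $dH^\flat=-6\,dx\wedge dy$ and $B=2(v^1_x-v^2_y)\,dx\wedge dy$. So (3.8) says that $v^1_x-v^2_y=-3x+\text{const}\cdot|y|^{-1/2}$. After a phase change,

$$v=-\tfrac32x^2\partial_x+v_0|y|^{1/2}\partial_y,\qquad \theta=\dddot\tau\,y+2\ddot\tau\,xy+m(t),$$

with $v_0$ constant.

By (3.2a), $\beta=\beta_0y^{-1}\partial_x+\beta_*|y|^{1/2}\partial_y$ with constants $\beta_0,\beta_*$. Equation (3.2c) reads

$$\dot\tau(H+1)\gamma+\ddot\tau\big(\gamma_x+\tfrac32+2\beta_0\big)+\beta_*|y|^{1/2}(\dddot\tau+2\ddot\tau x)=0 .$$

This gives $\beta_*=0$ and determines $\gamma$ up to a multiple of $|y|^{-1/2}$. Equation (3.2d) reads

$$\begin{aligned}\dot\tau(H+2)f&+\ddot\tau\big[f_x+\mathcal H(2v_0x|y|^{1/2}-3x^2y)\big]\\&+\dddot\tau\,\mathcal H(2xy+v_0|y|^{1/2})+\tau^{(4)}\mathcal Hy+\dot m\,\mathcal H1=0 .\end{aligned}$$

The coefficient of each derivative of $\tau$ must be a constant multiple of $\mathcal H1$, which has weight $-1$. The coefficients of $\dddot\tau$ and $\tau^{(4)}$ have weights $0$ and $1$, so they vanish. As before, a phase change linear in $t$ makes $(H+2)f=0$. We arrive at the second form.

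**Type E.** For some constants $v_0,\beta_0,\gamma_0,\mu$,

$$v=-\tfrac32x^2\partial_x+v_0|y|^{1/2}\partial_y,\qquad \mathcal G=\partial_x\partial_y+\frac{\beta_0}{y}\partial_x,\qquad \gamma=-\big(\tfrac32+2\beta_0\big)x+\gamma_0|y|^{-1/2}.$$

The coefficients of $\mathcal H,\mathcal K$ depend only on $y$, and $f$ does not depend on $t$. With respect to $H=-x\partial_x+2y\partial_y$, the operators $\mathcal H,\mathcal K$ have weight $-1$ and $f$ has weight $-2$. Finally,

$$\mathcal Hy=\mathcal H(2xy+v_0|y|^{1/2})=0,\qquad f_x=\mathcal H(3x^2y-2v_0x|y|^{1/2}-\mu).\tag{3.9}$$

Conversely, every such system admits

$$X(\tau)=\big(\tau,\ \ (\ddot\tau-\dot\tau x)\partial_x+2\dot\tau y\partial_y,\ \ \dddot\tau y+2\ddot\tau xy+\mu\dot\tau\big)\tag{3.10}$$

for every $\tau(t)$.

The two types are inequivalent. An element with $c=1$ acts on $\mathfrak k$ with eigenvalue $1$ in type E, and only with eigenvalues $0$ or $-\frac12$ in type C.

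### 3.5 The classification

For both types, direct computation gives

$$[X(\tau_1),X(\tau_2)]=X(\tau_1\dot\tau_2-\tau_2\dot\tau_1).$$

For (3.7), where we take $\mu=0$, the remaining non-zero commutators are

$$[X(\tau),Y(\kappa)]=Y\big(\tau\dot\kappa-\tfrac12\dot\tau\kappa\big),\qquad [X(\tau),W(m)]=W(\tau\dot m),$$

$$[Y(\kappa_1),Y(\kappa_2)]=\tfrac12W\big(\langle\kappa_1,\dot\kappa_2\rangle-\langle\kappa_2,\dot\kappa_1\rangle\big).$$

These are the relations of the KMV algebra of (1.1). Let $\mathfrak L$ be this algebra with polynomial $\tau,\kappa,m$, for either signature of $g$. Let $\mathfrak W=\mathbb R[t]\partial_t$ be its Virasoro part, a simple Lie algebra.

**Theorem 3.1.** *For a system (1.4) satisfying (N), the following are equivalent.*

1. *Condition (V) holds.*
2. *The symmetry algebra contains a copy of $\mathfrak W$.*
3. *The system is equivalent to one of type C or type E.*

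*On a sufficiently small domain, the symmetry algebra is then spanned by the fields $X(\tau)$, the fields $W(m)$ with $\dot m\,\mathcal H1=0$ and, for type C only, at most one of the following:*

- *a single symmetry with $\tau=0$ and $\xi=J$;*
- *the fields $Y(\kappa)$ with $\kappa$ in a fixed line;*
- *all fields $Y(\kappa)$, in which case the system is (3.7).*

*Proof.* We proved 1 ⇒ 3 above, and 3 ⇒ 2 follows from (3.5) and (3.10).

Assume 2. By Lemma 3.1 and (3.2b), the symmetries with $\tau=0$ form a solvable ideal over every open set. As $\mathfrak W$ is simple, the map $V\mapsto\tau$ is injective on its copy over every open set. Four independent elements thus have components $\tau$ that are independent on every interval. Their Wronskian cannot vanish identically, which gives 1.

For the last statement, we have found the possible pairs $(\tau,\xi)$ in each case. Subtracting the listed fields from any symmetry leaves one with $Z=0$, that is, some $W(m)$. ∎

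**Theorem 3.2.** *For a system (1.4) satisfying (N), the following are equivalent.*

1. *The symmetry algebra contains a copy of $\mathfrak L$.*
2. *Condition (V) holds, and the spatial parts of the symmetries with $\tau=0$ span the tangent plane.*
3. *The system is equivalent to a constant coefficient system (3.7).*

*Proof.* Statement 3 implies 1 and 2 by the formulas above. Statement 2 gives $\dim\mathfrak k=2$, and hence 3.

Assume 1. By Theorem 3.1, (V) holds. The image of $X(1)=[X(1),X(t)]$ has $\tau\neq0$ at a generic point, so we may take it as $\partial_t$ in Section 3.2. In $\mathfrak L$, the element $X(1)$ commutes with a four-dimensional space, spanned by $X(1)$, $W(1)$ and the $Y(\kappa)$ with constant $\kappa$.

A symmetry commuting with $\partial_t$ has $\tau,\xi,\theta$ independent of $t$, so $\xi\in\mathfrak k$. It is determined by $\tau$ and $\xi$ up to a constant phase. Therefore $4\le2+\dim\mathfrak k$, and 3 follows. ∎

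Statement 1 is invariant under all point transformations. So any system (1.4) that some point transformation takes to (3.7) can be taken to that form by (2.2), after the substitution of $U$ for $w$.

We give an example of each type. Let $f\neq0$ be homogeneous of degree $-4$ in $x,y$. Then

$$i\psi_t+\psi_{xx}+\psi_{yy}=U\psi,\qquad U_{xy}=\rho_{xx}+\rho_{yy}+f(x,y)\tag{3.11}$$

is of type C. For $f=(xy)^{-2}$ it is DS I in the external potential $1/(xy)$. When $\tau=0$, equation (3.2a) makes $\xi(t)$ a translation, and (3.2d) requires it to annihilate $f$. Hence (3.11) has Virasoro symmetry but no copy of $\mathfrak L$.

For $y>0$ the system

$$i\psi_t+\psi_{xy}-\tfrac32i(x^2\psi_x+x\psi)=U\psi,\qquad U_{xx}+y^3U_{yy}=\rho_{xx}+6xy\tag{3.12}$$

is of type E, after its second equation is divided by $y^{3/2}$. It admits (3.10) with $\mu=0$.

By Theorem 3.2, a Virasoro-invariant system (1.4) with constant coefficients contains $\mathfrak L$. So no point transformation takes (3.11) or (3.12) to such a system.

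## 4 Painlevé analysis

In this section the coefficients are analytic. We use the test of Weiss, Tabor and Carnevale [14], with Kruskal's form of the expansion [15]. All variables are complexified, and $\bar\psi$ is replaced by an independent function $\chi$ satisfying the conjugate equation.

The system *passes the test* if the following holds for every analytic surface $z=0$ on which $g,h,k$ are non-zero at the spatial differential $dz$. There are formal Laurent solutions

$$\psi=\psi_0z^{-1}+\cdots,\qquad \chi=\chi_0z^{-1}+\cdots,\qquad U=U_0z^{-2}+\cdots,\qquad \psi_0\chi_0\ne0,$$

in which $\psi_0/\chi_0$ and one coefficient for each positive resonance are arbitrary. This property is invariant under the complex versions of (2.2).

Write $\psi=Re^{iS}$, $\chi=Re^{-iS}$ and $\rho=R^2$. Then $S$ is a power series in $z$, and the system becomes

$$U=\mathcal GR/R-\mathcal ES-g(dS,dS),\tag{4.1a}$$

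$$\mathcal Y\ln\rho+2\mathcal GS+2\gamma=0,\qquad \mathcal Y=\mathcal E+2\nabla S,\tag{4.1b}$$

$$\mathcal HU=\mathcal K\rho+f .\tag{4.1c}$$

Choose characteristic coordinates for $h$, possibly complex, so that $\mathcal H=\partial_x\partial_y+{}$lower-order terms. By (N), $k^{11}k^{22}\neq0$. Put

$$z=x+\varphi(y,t),\qquad s=\varphi_y,\qquad \rho=\sum_{j\ge0}\rho_jz^{j-2},\qquad U=\sum_{j\ge0}U_jz^{j-2},\qquad S=\sum_{j\ge0}S_jz^j,$$

with coefficients depending on $y,t$. A prime denotes the $y$-derivative of such a coefficient. We write $g(s),k(s)$ for the values of $g,k$ at $dz$.

The leading terms are $U_0=2g(s)$ and $\rho_0=2s\,g(s)/k(s)$. After $U$ is eliminated, $\rho_j$ enters the recursion with a non-zero multiple of $(j+1)(j-2)(j-3)(j-4)$. Similarly $S_j$ enters with a non-zero multiple of $j(j-3)$. The resonances are thus $-1,0,2,3,3,4$. We now assume that the test is passed.

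### 4.1 The principal symbols

The equations for $j=1$ determine $\rho_1$ and $U_1$. They are affine in $s'$, with coefficients depending on $s$ and on the point.

Take the residue of (4.1c) with respect to $x$. The derivative $s'''$ occurs only through the term $k^{22}\rho_1''$. Hence the residue $\operatorname{Res}_x\rho=\rho_1$ does not depend on $s'$.

By the symmetry between $x$ and $y$, neither does the residue with respect to $y$, which is given by

$$s\operatorname{Res}_y\rho=\rho_1+(\rho_0/s)' .\tag{4.2}$$

So $g(s)/k(s)$ is independent of $s$, that is, $k$ is proportional to $g$. We rescale $\psi,\chi$ to make $k=g$, and write

$$\mathcal G=a\partial_x^2+2c\,\partial_x\partial_y+b\partial_y^2+\beta_1\partial_x+\beta_2\partial_y,\qquad ab\neq0 .$$

Now $\rho=2s/z^2+\rho_1/z+\cdots$, so that

$$\ln R=-\ln z+\tfrac12\ln 2s+\frac{\rho_1}{4s}z+\cdots .$$

Substituting in (4.1a) gives, modulo regular terms,

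$$\rho\equiv-2\partial_x\partial_y\ln z+\frac{\rho_1}{z},\qquad U\equiv-2\mathcal G\ln z+\frac\nu z,\qquad \nu=\beta_1+\beta_2s-\frac{cs'}s-\frac{g(s)\rho_1}{2s}.$$

The operator $\mathcal D=\mathcal H\mathcal G-\mathcal K\partial_x\partial_y$ has order at most three. Let $d(s)=d_3s^3+\dots+d_0$ be its third-order symbol at $dz$. By (4.1c), the expression

$$-2\mathcal D\ln z+\mathcal H(\nu/z)-\mathcal K(\rho_1/z)\tag{4.3}$$

is regular. Its $z^{-3}$ coefficient is $-4d(s)+2s\nu-2g(s)\rho_1$, so

$$3g(s)\rho_1=2s(\beta_1+\beta_2s)-4d(s)-2cs' .\tag{4.4}$$

Since $\rho_1$ does not depend on $s'$, we get $c=0$.

The coefficient of $s''$ in the residue of (4.3) gives $b\,\partial_s\rho_1=-2d_3$. So $\rho_1$ is affine in $s$, and the $s^3$ terms of (4.4) give $3b\,\partial_s\rho_1=-4d_3$. Together these imply $\partial_s\rho_1=0$. By symmetry, $\operatorname{Res}_y\rho=\rho_1/s$ is also independent of $s$. Hence $\rho_1=0$.

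It follows that $U\equiv-2(\mathcal G-\frac12\beta)\ln z$. The operator $\mathcal H(\mathcal G-\frac12\beta)-\mathcal K\partial_x\partial_y$ annihilates constants and maps $\ln z$ to a regular function for every surface. If it were non-zero, its principal symbol would produce a pole for generic $s$. Therefore

$$\mathcal H\big(\mathcal G-\tfrac12\beta\big)=\mathcal K\,\partial_x\partial_y .\tag{4.5}$$

### 4.2 The resonance of the phase

Put

$$N=z_t+v^1+sv^2,\qquad M=\mathcal Yz=N+2aS_x+2bsS_y,\qquad Q=\mathcal Y\ln s+2\mathcal GS+2\gamma .$$

Since $\ln\rho=\ln2s-2\ln z+O(z^2)$, equation (4.1b) gives first $M=O(z)$ and then $2M=zQ+O(z^3)$. Thus on the surface $z=0$,

$$M=0,\qquad 2M_x=Q,\qquad M_{xx}=Q_x .$$

The field $D=\partial_y-s\partial_x$ is tangent to the surface, so $M_y=sM_x$ there. In terms of $\Phi=M_x+M_y/s-Q$, the last two conditions become $\Phi=0$ and $s\Phi_x=M_{xy}$. Expanding, with $g(s)=a+bs^2$, we find

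$$\Phi=\frac{2g(s)}sS_{xy}+\Lambda,\qquad \Lambda=v^1_x+v^2_y-2\gamma+sv^2_x+\frac{v^1_y}s+2\ell_1S_x+2\ell_2S_y,$$

where $\ell_1=a_x-\beta_1+a_y/s$ and $\ell_2=b_y-\beta_2+sb_x$.

In $s\Phi_x-M_{xy}$, the third derivatives of $S$ occur only in the combination $-2D(bsS_{xy})$. Eliminating $S_{xy}$ from it by means of $\Phi=0$, we obtain the compatibility condition

$$D\Big(\frac{bs^2\Lambda}{g(s)}\Big)+s\Lambda_x-N_{xy}-2a_yS_{xx}-2sb_xS_{yy}-2a_{xy}S_x-2(bs)_{xy}S_y=0 .\tag{4.6}$$

At a point of the surface, $S_{xx}$ and $S_{yy}$ are determined by $D^2S=S_0''$ and $DM=0$. These equations have the form

$$s^2S_{xx}+S_{yy}=S_0''+\cdots,\qquad 2asS_{xx}-2bsS_{yy}=s_t+\cdots,$$

with determinant $-2s\,g(s)\neq0$. By varying the free data $S_0''$ and $s_t$, we can give $S_{xx},S_{yy}$ any values while everything else in (4.6) stays fixed. Their coefficients must therefore vanish:

$$as\,\ell_1=g(s)\,a_y,\qquad bs\,\ell_2=g(s)\,b_x .$$

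Comparing powers of $s$ gives

$$a_y=b_x=0,\qquad \beta_1=a_x,\qquad \beta_2=b_y .\tag{4.7}$$

We may now pass to the characteristic coordinates $\int a^{-1/2}dx$ and $\int b^{-1/2}dy$ and normalize again. The new system passes the test and has $a=b=1$. So (4.7) gives $\mathcal G=\Delta=\partial_x^2+\partial_y^2$.

By (4.5), $\mathcal H$ annihilates all functions of $x$ alone and all functions of $y$ alone. Hence $\mathcal H=\partial_x\partial_y$, and then $\mathcal K=\Delta$.

Now $\ell_1=\ell_2=0$. The coefficient of $s'$ in (4.6) shows that

$$\frac{s^2\Lambda}{1+s^2}-sv^2_x=\frac{s^2(v^1_x+v^2_y-2\gamma)+s(v^1_y-v^2_x)}{1+s^2}$$

is independent of $s$. So $v$ is a gradient and $2\gamma=v^1_x+v^2_y$. By (2.3), one phase change removes both $v$ and $\gamma$. We are left with

$$i\psi_t+\Delta\psi=U\psi,\qquad U_{xy}=\Delta\rho+f(t,x,y).\tag{4.8}$$

For this system (4.6) holds identically, and $\Phi=0$ says that $S_{xy}=0$ on the surface.

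### 4.3 The last resonance

Take any series

$$R=\sqrt{2s}\,z^{-1}(1+R_2z^2+R_3z^3+R_4z^4+\cdots),$$

take $S$ with $M=\Phi=0$ on the surface, and define $U$ by (4.1a). We claim that

$$U_{xy}-\Delta\rho=O(z).\tag{4.9}$$

Put $e=R_2^2+2R_4$. Then

$$R_{xx}/R=2z^{-2}-2R_2+2ez^2+O(z^3),\qquad \rho=2s\big(z^{-2}+2R_2+2R_3z+ez^2\big)+O(z^3).$$

Both $(R_{xx}/R)_{xy}$ and $\rho_{xx}$ therefore equal $12sz^{-4}+4se+O(z)$.

The condition $\rho\equiv-2\partial_x\partial_y\ln z$ is symmetric in $x$ and $y$. So also $(R_{yy}/R)_{xy}-\rho_{yy}=O(z)$.

Finally,

$$(S_t+S_x^2+S_y^2)_{xy}=\mathcal Y(S_{xy})+2S_{xy}\Delta S .$$

This vanishes on the surface, because $S_{xy}$ vanishes there and $\mathcal Y$ is tangent to it. This proves (4.9).

Thus the conditions at $j=2,3,4$ hold if and only if $f=0$ on the surface. As the surface is arbitrary, $f=0$. Conversely, if $f=0$, the functions $S_0,S_3,\rho_2,\rho_3,\rho_4$ are arbitrary and the recursion determines all other coefficients.

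**Theorem 4.1.** *A system (1.4) with analytic coefficients satisfying (N) passes the Painlevé test if and only if it is equivalent, by a real transformation, to a constant coefficient system*

$$i\psi_t+g^{ab}\psi_{ab}=U\psi,\qquad h^{ab}U_{ab}=g^{ab}(|\psi|^2)_{ab},\qquad g_{ab}h^{ab}=0 .\tag{4.10}$$

*Equivalently, its symmetry algebra contains a copy of $\mathfrak L$ and $k$ is proportional to $g$.*

The system (4.10) is DS I if $g$ is definite, DS II if $h$ is definite, and DS III if both are indefinite.

*Proof.* A complex linear change of variables and a rescaling take (4.10) to (4.8) with $f=0$, which passes the test.

Conversely, we have shown that a system passing the test is equivalent to that model by a complex transformation which does not change $t$. Pull back the symmetries (3.5) and (3.6) of the model. Lie's determining equations are linear with real coefficients, so the real and imaginary parts of these fields are symmetries of the original real system.

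They satisfy statement 2 of Theorem 3.2. The system is therefore equivalent to (3.7) by a real transformation. Proportionality of $k$ and $g$ is an invariant property, and absorbing the constant factor into $h$ gives (4.10). The last assertion now follows from Theorem 3.2. ∎

For the class (1.2), the symbol $k$ is $\operatorname{diag}(q_1,\ q_1r_1+q_2r_2)$. If $p_2=-p_1r_1$, it is proportional to $g$ exactly when $q_2r_2=-2q_1r_1$. Combining this with the criterion (1.3) of [4] gives the following.

**Corollary 4.1.** *The system (1.2) with analytic coefficients passes the Painlevé test if and only if (1.3) holds and $q_2r_2=-2q_1r_1$.*

For (1.1) the extra condition is the classical relation $\delta_2=2\epsilon_1\epsilon_2$. The system with

$$(p_1,p_2,q_1,q_2,r_1,r_2)=(e^t,\ e^{-t},\ 1,\ e^{-4t},\ -e^{-2t},\ e^{2t}),$$

given as an integrable example in [4], has KMV symmetry but fails the test. It passes once $r_2$ is replaced by $2e^{2t}$.

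## 5 Conclusions

For the class (1.4) we have characterized three properties, each strictly stronger than the one before.

| Property | Systems, up to equivalence |
|---|---|
| Virasoro symmetry | types C and E |
| KMV symmetry | constant coefficients with $g_{ab}h^{ab}=0$ |
| Painlevé test | the same with $k\propto g$: DS I, II, III |

For coefficients depending only on time, the first two properties coincide, which is the result of [4]. With space-dependent coefficients, Virasoro symmetry allows families such as (3.11) and (3.12) that cannot be reduced to constant coefficients. The Painlevé test admits no new system at all.

Two problems are not treated here. One is the group classification when (V) fails. The other is the degenerate case excluded by (N), which contains Zakharov's $(2+1)$-dimensional Schrödinger equation, known to be integrable without Virasoro symmetry [6].
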